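# A short proof of weak sequential completeness of Lipschitz-free spaces over compact subsets of reflexive spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kochanek and Pernecká proved that the Lipschitz-free space over a compact subset of a superreflexive space has Pełczyński's property (V\*), and is therefore weakly sequentially complete. We give a short proof that uses only textbook functional analysis and needs only reflexivity. A small variation covers compact subsets of $\ell_1$. Combined with a known reduction to compact sets, it shows that $\mathcal F(\ell_1)$ is weakly sequentially complete.

## 1. Introduction

All spaces are real. For a metric space $M$ with base point $0$, let $\mathrm{Lip}_0(M)$ be the space of Lipschitz functions vanishing at $0$, normed by the Lipschitz constant. The *Lipschitz-free space* $\mathcal F(M)$ is the closed span of the point evaluations in $\mathrm{Lip}_0(M)^*$. Its dual is $\mathrm{Lip}_0(M)$.

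A series $\sum h_j$ in a normed space is *weakly unconditionally Cauchy* (WUC) if the sums $\sum_{j\le m}\pm h_j$ are bounded, uniformly in $m$ and the signs. A subset $W$ of a Banach space $E$ is a *(V\*)-set* if
$$\sup_{\nu\in W}|\langle \nu,h_j\rangle|\to0\quad\text{for every WUC series }\textstyle\sum h_j\text{ in }E^*.$$
Such a set is bounded, as one sees by testing on the series $\sum 2^{-j}h$. Every relatively weakly compact set is a (V\*)-set, and $E$ has *property (V\*)* if the converse holds [11].

**Theorem 1.** *If $M$ is a compact subset of a reflexive Banach space, then $\mathcal F(M)$ is weakly sequentially complete and has property (V\*).*

### Previous results

Bourgain [3] proved that the dual of $C^1([0,1]^n)$ is weakly sequentially complete. Cúth, Doucha and Wojtaszczyk [4] deduced the same for $\mathcal F(\mathbb R^n)$. Kochanek and Pernecká [9] adapted Bourgain's argument to prove Theorem 1 for **superreflexive** spaces.

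Aliaga, Noûs, Petitjean and Procházka [1] then removed compactness from the statement on weak sequential completeness. Aliaga, Pernecká and Quero [2] obtained (V\*) for free spaces over Hilbert spaces. Both results use [9].

The argument of [9] was adapted by Silber [12] to study super weak compactness, and by Jung, Petitjean, Procházka and Quilis [8] to metric spaces with a gradient structure modelled on a superreflexive space. To my knowledge, all previous proofs of the theorem of [9] follow this scheme. Weak sequential completeness of $\mathcal F(\ell_1)$ is recorded as an open problem in [8].

### What is new

The main contribution is the simpler proof. The proof in [9] uses:

- Pisier's renorming theorem and the Figiel–Pisier estimate for moduli of convexity;
- a quantitative form of James's characterization of superreflexivity;
- the Hájek–Johanis smooth approximation theorem;
- an induction on triangular arrays, with a new pigeonhole extraction at each stage.

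None of these is needed here. A bounded sequence of functionals on smooth functions is dominated by a sequence of measures on a compact set. The earlier proof makes gradients small for infinitely many of these measures simultaneously, and this is where it uses superreflexivity. We observe that it suffices to make them small for **one** measure, a weak\* limit of the sequence. Mazur's lemma does this in a single step, before the induction begins.

Sections 2–4 contain the complete proof. Besides the classical theorems of a course in functional analysis (see [7]), it uses only the standard fact that $L_2(\lambda;E)$ is reflexive when $E$ is reflexive and $\lambda$ is a finite measure [6, Section IV.1]. Section 5, which is not needed for Theorem 1, treats $\ell_1$. The extensions to reflexive spaces and to $\ell_1$ appear to be new.

Three ideas are borrowed. Embedding a free space in the dual of a space of smooth functions comes from [4]. Approximation by smooth cylindrical functions is well known; see [5, 10]. Producing a WUC series by multiplying uniformly small functions by cut-offs is Bourgain's idea [3], also used in [9]. We prove everything we need about them.

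## 2. Smooth functions

Let $M$ be a compact subset of a separable Banach space $X$, with the origin as its base point. Let $K$ be the closed convex hull of $M$, which is compact. Fix a sequence $(x_i^*)$ in $B_{X^*}$ with $\|x\|=\sup_i x_i^*(x)$ for all $x\in X$.

Let $\mathcal A$ be the algebra of functions on $X$ of the form
$$f=\varphi(x_1^*,\dots,x_m^*),\qquad m\in\mathbb N,\quad \varphi\in C^1(\mathbb R^m).$$
Each such function has a norm-continuous derivative $Df\colon X\to X^*$. By the Stone–Weierstrass theorem, $\mathcal A|_K$ is dense in $C(K)$. Put
$$Y=\{f\in\mathcal A: f(0)=0\},\qquad \|f\|_Y=\max_{x\in K}\|Df(x)\|,$$
identifying two functions when their difference has norm zero.

Since $K$ is convex, each $f\in Y$ is $\|f\|_Y$-Lipschitz on $K$. The normed space $Y$ is separable, because $D$ embeds it in $C(K;Z)$, where $Z$ is the closed span of the $x_i^*$.

**Lemma 2.** *The pairing $\mu(f)=\langle\mu,f|_M\rangle$ embeds $\mathcal F(M)$ isometrically in $Y^*$.*

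*Proof.* Clearly $\|\mu\|_{Y^*}\le\|\mu\|_{\mathcal F(M)}$. Finitely supported elements are dense in $\mathcal F(M)$. So for the reverse inequality it suffices to approximate a $1$-Lipschitz $f\in\mathrm{Lip}_0(M)$ by elements of $B_Y$ on a given finite set $F$ with $0\in F\subset M$. Let
$$g_m(x)=\min_{a\in F}\,\max_{i\le m}\,\bigl(f(a)+x_i^*(x-a)\bigr).$$
For $x\in F$ we have $g_m(x)\to\min_{a\in F}(f(a)+\|x-a\|)=f(x)$. Moreover, $g_m=\varphi(x_1^*,\dots,x_m^*)$, where $\varphi$ is $1$-Lipschitz for the maximum norm on $\mathbb R^m$. Mollifying $\varphi$ keeps this Lipschitz bound and changes its values arbitrarily little. Subtracting the value at $0$ then gives the required element of $B_Y$. ∎

**Lemma 3.** *For each $\mu\in B_{Y^*}$ there is a positive Borel measure $\lambda$ on $K$, of mass at most $1$, such that*
$$|\mu(f)|\le\int_K\|Df\|\,d\lambda\qquad(f\in Y).$$

*Proof.* Give $B_{X^{**}}$ its weak\* topology. Sending $f$ to the function $(x,v)\mapsto v(Df(x))$ embeds $Y$ isometrically in $C(K\times B_{X^{**}})$. By the Hahn–Banach and Riesz theorems, $\mu$ is represented by a signed measure $\sigma$ on this compact product, with $\|\sigma\|\le1$. Let $\lambda$ be the image of $|\sigma|$ under the projection onto $K$. ∎

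## 3. The main step

**Proposition 4.** *Suppose $X$ is reflexive. Let $(\mu_n)$ be a bounded sequence in $Y^*$ that is weak\* null but not weakly null. Then there are $\varepsilon>0$, a subsequence $(\mu_{k_j})$ and a WUC series $\sum h_j$ in $Y$ such that $\mu_{k_j}(h_j)>\varepsilon$ for all $j$.*

*Proof.* We may assume $\|\mu_n\|\le1$. Let $\lambda_n$ be the measure given by Lemma 3 for $\mu_n$. After passing to a subsequence:

- $\lambda_n\to\lambda$ weak\* in $C(K)^*$, where $\lambda$ is a positive measure of mass at most $1$;
- there are $\varepsilon>0$ and $\Phi\in Y^{**}$ with $\|\Phi\|\le\frac12$ and $\Phi(\mu_n)>3\varepsilon$ for all $n$.

**Step 1: small test functions.** Goldstine's theorem gives $f_k\in Y$ with
$$\|f_k\|_Y\le\tfrac12,\qquad \mu_n(f_k)>3\varepsilon\quad\text{for all }n\le k.\tag{1}$$
These conditions survive if each $f_k$ is replaced by a convex combination of $f_k,f_{k+1},\dots$.

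By the Arzelà–Ascoli theorem and the reflexivity of $L_2(\lambda;X^*)$, we may therefore assume that $(f_k)$ converges uniformly on $K$ and that $(Df_k)$ converges weakly in $L_2(\lambda;X^*)$. By Mazur's lemma, after one more such replacement, $(Df_k)$ converges in norm.

Since $(\mu_n)$ is weak\* null, there are $n_1<n_2<\cdots$ with $\mu_{n_k}(f_k)<\varepsilon$. Put $z_k=f_{n_k}-f_k$, and rename $\mu_{n_k},\lambda_{n_k}$ as $\mu_k,\lambda_k$. Then
$$\|z_k\|_Y\le1,\qquad \mu_k(z_k)>2\varepsilon,\qquad \max_K|z_k|\to0,\tag{2}$$
and
$$\int\|Dz_k\|\,d\lambda\to0.\tag{3}$$

**Step 2: cutting off.** We choose $k_1<k_2<\cdots$ and $h_j\in Y$ with $\mu_{k_j}(h_j)>\varepsilon$, so that for each $m$ the continuous function $w=\sum_{j\le m}\|Dh_j\|$ satisfies
$$w<1\ \text{ on }K,\qquad \int w\,d\lambda<\varepsilon.\tag{4}$$
The first inequality gives $\|\sum_{j\le m}\pm h_j\|_Y\le1$, so this will finish the proof.

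For $m=0$ we have $w=0$, and (4) holds. Suppose it holds for some $m$. Approximating $w$ plus a small positive constant, we find $u\in\mathcal A$ with
$$w<u<1\ \text{ on }K,\qquad \int u\,d\lambda<\varepsilon.$$
Consider $h=(1-u)z_k\in Y$. By (2), the numbers $\eta_k=\max_K\bigl(|z_k|\,\|Du\|\bigr)$ tend to $0$. On $K$, the product rule gives
$$\|Dh\|\le(1-u)\|Dz_k\|+\eta_k,\qquad \|D(uz_k)\|\le u+\eta_k.$$
Hence, for all sufficiently large $k$,
$$w+\|Dh\|\le 1-\min_K(u-w)+\eta_k<1\quad\text{on }K,\tag{5}$$
$$\int\bigl(w+\|Dh\|\bigr)\,d\lambda\le\int w\,d\lambda+\int\|Dz_k\|\,d\lambda+\eta_k<\varepsilon,\tag{6}$$
$$\mu_k(h)=\mu_k(z_k)-\mu_k(uz_k)>2\varepsilon-\int u\,d\lambda_k-\eta_k>\varepsilon.\tag{7}$$
Here (6) uses (3) and (4). Inequality (7) uses Lemma 3 and the convergence $\int u\,d\lambda_k\to\int u\,d\lambda<\varepsilon$.

Take such a $k$, larger than all indices chosen so far, and set $k_{m+1}=k$ and $h_{m+1}=h$. ∎

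## 4. Proof of Theorem 1

Translate $M$ so that its base point is the origin, and let $X$ be its closed linear span. This space is separable and reflexive. By Lemma 2, we regard $\mathcal F(M)$ as a closed, hence weakly closed, subspace of $Y^*$.

Suppose that a bounded sequence $(\nu_n)$ in $\mathcal F(M)$ converges weak\* to some $\nu\in Y^*$ but does not converge weakly in $\mathcal F(M)$. Then $\mu_n=\nu_n-\nu$ is not weakly null in $Y^*$, so Proposition 4 supplies $\varepsilon$, $(k_j)$ and $(h_j)$. Since $\sum h_j$ is WUC, the formula $T\mu=(\mu(h_j))_j$ defines a bounded operator $T\colon Y^*\to\ell_1$. We draw two conclusions.

(a) *The sequence $(\nu_n)$ is not weakly Cauchy.* Otherwise $(T\mu_n)$ would be weakly Cauchy in $\ell_1$, hence norm convergent by Schur's theorem. It tends to $0$ coordinatewise, so its limit would be $0$. But $\|T\mu_{k_j}\|_1>\varepsilon$ for all $j$.

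(b) *The set $\{\nu_n\}$ is not a (V\*)-set in $\mathcal F(M)$.* Indeed, $\sum h_j|_M$ is WUC in $\mathrm{Lip}_0(M)$. Also $\nu(h_j)\to0$, because $T\nu\in\ell_1$. Thus $\liminf_j\nu_{k_j}(h_j)\ge\varepsilon$.

Now, every weakly Cauchy sequence in $\mathcal F(M)$ is bounded and converges weak\* in $Y^*$. By (a), it converges weakly in $\mathcal F(M)$. This proves weak sequential completeness.

Since $Y$ is separable, every sequence in a (V\*)-set of $\mathcal F(M)$ has a subsequence that converges weak\* in $Y^*$. By (b), that subsequence converges weakly in $\mathcal F(M)$. The Eberlein–Šmulian theorem gives property (V\*). ∎

## 5. The space $\ell_1$, and noncompact sets

Reflexivity was used only to obtain (3). In $\ell_1$, a coordinatewise version of (3) is enough.

**Theorem 5.** *If $M$ is a compact subset of $\ell_1$, then $\mathcal F(M)$ is weakly sequentially complete and has property (V\*).*

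*Proof.* Translate the base point to the origin. In Section 2, take $X=\ell_1$ and let $(x_i^*)$ enumerate the finitely supported sequences with entries in $\{-1,0,1\}$. Then each $f\in\mathcal A$ depends on finitely many coordinates, and $Df=(\partial_if)_i$ takes values in $\ell_\infty$. Let $P_N$ be the projection of $\ell_\infty$ onto the first $N$ coordinates, with $P_0=0$.

By the argument of Section 4, it suffices to prove Proposition 4 in this setting. Choose $\lambda_n$, $\lambda$, $\Phi$ and $\varepsilon$ as before.

In Step 1, apply weak compactness and Mazur's lemma to the functions $(2^{-i}\partial_if_k)_i$ in place of $Df_k$. They form a bounded sequence in the Hilbert space $L_2(\lambda;\ell_2)$. We obtain $z_k$ satisfying (2) and
$$\int\|P_NDz_k\|\,d\lambda\to0\qquad\text{for every fixed }N.\tag{3'}$$

In Step 2, we also choose integers $0=N_0<N_1<\cdots$. Besides $\mu_{k_j}(h_j)>\varepsilon$, we require that $\|h_j\|_Y\le2$ and that $h_j$ depend only on the first $N_j$ coordinates. We now maintain (4) for the function
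$$w=\sum_{j\le m}\|P_{N_{j-1}}Dh_j\|.$$
Given the first $m$ choices, define $u$, $h=(1-u)z_k$ and $\eta_k$ as before. Then $\|h\|_Y\le1+\eta_k$, and on $K$ we have
$$\|P_{N_m}Dh\|\le(1-u)\|P_{N_m}Dz_k\|+\eta_k.$$
By (2) and (3′), inequalities (5) and (6) hold for large $k$ with $P_{N_m}D$ in place of $D$. Inequality (7) is unchanged. Choose such a $k=k_{m+1}$, larger than the previous indices and with $\eta_k\le1$. Set $h_{m+1}=h$, and choose $N_{m+1}>N_m$ so that $h$ depends only on the first $N_{m+1}$ coordinates. This completes the induction.

For $x\in K$, the vectors $(I-P_{N_{j-1}})Dh_j(x)\in\ell_\infty$ have norm at most $2$ and are supported in the disjoint intervals $(N_{j-1},N_j]$. Therefore
$$\Bigl\|\sum_{j\le m}\pm Dh_j(x)\Bigr\|\le w(x)+2<3,$$
and $\sum h_j$ is WUC. ∎

The compact reduction theorem of [1] states that, for a complete metric space $N$, the space $\mathcal F(N)$ is weakly sequentially complete if $\mathcal F(M)$ is so for every compact $M\subset N$. Together with Theorems 1 and 5, it gives the following.

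**Corollary 6.** *If $X$ is reflexive or $X=\ell_1$, then $\mathcal F(X)$ is weakly sequentially complete. In particular, it contains no isomorphic copy of $c_0$.*

## References

1. R. J. Aliaga, C. Noûs, C. Petitjean and A. Procházka, *Compact reduction in Lipschitz-free spaces*, Studia Math. 260 (2021), 341–359; arXiv:2004.14250.
2. R. J. Aliaga, E. Pernecká and A. Quero, *Pełczyński's property (V\*) in Lipschitz-free spaces*, arXiv:2411.15107.
3. J. Bourgain, *On weak completeness of the dual of spaces of analytic and smooth functions*, Bull. Soc. Math. Belg. Sér. B 35 (1983), 111–118.
4. M. Cúth, M. Doucha and P. Wojtaszczyk, *On the structure of Lipschitz-free spaces*, Proc. Amer. Math. Soc. 144 (2016), 3833–3846.
5. M. Cúth and O. F. K. Kalenda, *Lipschitz-free spaces over separable Banach spaces and their complementability in the bidual*, arXiv:2610.21818.
6. J. Diestel and J. J. Uhl, *Vector Measures*, American Mathematical Society, 1977.
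7. M. Fabian, P. Habala, P. Hájek, V. Montesinos and V. Zizler, *Banach Space Theory*, Springer, 2011.
8. M. Jung, C. Petitjean, A. Procházka and A. Quilis, *Affine approximation in finite Nagata dimension and applications to Lipschitz-free spaces*, arXiv:2606.11723.
9. T. Kochanek and E. Pernecká, *Lipschitz-free spaces over compact subsets of superreflexive spaces are weakly sequentially complete*, Bull. London Math. Soc. 50 (2018), 680–696; arXiv:1703.07896.
10. D. Lučić and E. Pasqualetto, *Yet another proof of the density in energy of Lipschitz functions*, arXiv:2311.03119.
11. A. Pełczyński, *Banach spaces on which every unconditionally converging operator is weakly compact*, Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys. 10 (1962), 641–648.
12. Z. Silber, *Weak compactness in Lipschitz-free spaces over superreflexive spaces*, arXiv:2408.01135.
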